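\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KS}{K^{\star}}
\newcommand{\dist}{\mathrm{dist}}

\title{An Elementary Proof of Asymptotic Normality\\ for Convex Sets Fitted to Support Function Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown convex set can be estimated from noisy values of its support function by least squares over the linear images of a fixed convex set. Soh and Chandrasekaran showed that this estimator is strongly consistent and, modulo symmetries, asymptotically normal. Their proof of normality passes through Vapnik--Chervonenkis (VC) classes, entropy bounds and stochastic equicontinuity. We give short, self-contained proofs of both statements. The only maximal inequality that we need follows from the fundamental theorem of calculus and one moment of a sum of random signs, and it yields the rate and the limit law together. The argument allows a misspecified model and any noise of finite variance, and it does not use the VC hypothesis.
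\end{abstract}

\section{Introduction}

The support function of a compact convex set $K\subset\R^d$ is $h_K(u)=\max_{x\in K}\langle x,u\rangle$. Suppose that we observe noisy values $y_i=h_{\KS}(u_i)+\varepsilon_i$ for an unknown set $\KS$ in unit directions $u_1,\dots,u_n$. Soh and Chandrasekaran \cite{SC} proposed to fix a compact convex set $C\subset\R^q$, for instance a simplex or a spectraplex, and to estimate $\KS$ by
\begin{equation}\label{eq:est}
\hat K_n=\hat A_n(C),\qquad
\hat A_n\in\underset{A\in\R^{d\times q}}{\mathrm{argmin}}\ \frac1n\sum_{i=1}^n\bigl(h_C(A^Tu_i)-y_i\bigr)^2 .
\end{equation}
Their main theorem \cite[Theorem 3.4]{SC} states that, after the symmetries of $C$ are factored out, $\hat A_n$ has Gaussian fluctuations of order $n^{-1/2}$. It builds on their strong consistency theorem \cite[Theorem 3.1]{SC}.

The objective in \eqref{eq:est} is in general neither smooth nor convex in $A$. At any one point near a population minimizer, a variance computation shows that it is close to a random quadratic. The difficulty is to make this approximation uniform, so that it applies at the random point $\hat A_n$.

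\subsection{Our Contributions}

We prove both theorems in full (Theorems \ref{thm:cons} and \ref{thm:clt}). The idea is to divide the error of the quadratic approximation at displacement $t$ by $n^{-1}+|t|^2$, and to view the quotient as a function of $s=\sqrt n\,t\in\R^k$. This function decays fast enough to be integrated over the whole space. After symmetrization, its $L^{2k}$ norm is small because the loss is differentiable, and the $L^{2k}$ norm of its gradient is bounded because the loss is Lipschitz. Each of these two facts needs a moment bound at only one point at a time. Together they force the function to be uniformly small, and completing a square finishes the proof.

The only limit theorems that we quote are the strong law of large numbers and the central limit theorem for i.i.d.\ random vectors. No result of \cite{SC} is used. That paper also contains a separate theorem on the recovery of faces, which we do not revisit.

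\subsection{Related Work}

\subsubsection{Proofs via Empirical Processes}
The proof in \cite{SC} assumes that the graphs of the divided differences of the loss form a VC class. It converts this assumption into covering numbers and then applies Pollard's equicontinuity lemma and his limit theorem for minimizers \cite[Chapter VII]{Pol84}. For the spectraplex, the assumption is checked using a theorem on semialgebraic families \cite{SY}.

The shortest route that we know through the existing literature is to reduce, by consistency and Lemma \ref{lem:orbit} below, to van der Vaart's theorem on Lipschitz losses \cite[Theorem 5.23]{vdV}. That route also avoids the VC hypothesis, so our contribution lies in the proof and not in this gain of generality. The cited theorem, however, contains the whole difficulty. Its proof first obtains the rate $n^{-1/2}$ by peeling the parameter space into shells \cite[Theorem 5.52 and Corollary 5.53]{vdV}, and then uses equicontinuity at that scale \cite[Lemma 19.31]{vdV}. Both stages rest on bracketing entropy, through Bernstein's inequality and chaining with truncation. Proposition \ref{prop:max} replaces both stages and the theory beneath them.

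Recent finite-sample bounds for nonconvex risks also proceed by chaining and peeling \cite{ZEI}; as noted there, using a single net instead costs a factor $\sqrt{\log n}$. Hjort and Pollard \cite{HP} give an elementary approach to asymptotic normality, but it requires a convex objective.

\subsubsection{Sources of Our Argument}
The ingredients are classical. Lemmas \ref{lem:morrey} and \ref{lem:khin} are forms of the inequalities of Morrey and Khintchine. Bounding the supremum of a random function by integral norms is the idea of Garsia, Rodemich and Rumsey \cite{GRR}, and Sobolev inequalities serve this purpose for smooth likelihood fields in, for example, \cite{Yos}. Symmetrizing and conditioning on the data, so that a square-integrable Lipschitz constant suffices, is the device behind the theorem of Jain and Marcus \cite{JM}; see also \cite{Zinn}. Obtaining the rate and the limit law from a single remainder bound goes back to Pollard \cite{Pol85}; see also \cite[Theorem 3.2.16]{vdVW}. Remainder bounds with a quadratic weight appear in \cite[Lemma 4.1]{KP}, where they are proved by peeling. What we add is the observation that Morrey's inequality on all of $\R^k$ gives the required weighted bound in one step.

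\subsection{Outline}
Section \ref{sec:prelim} states the assumptions and four short lemmas. Section \ref{sec:main} proves the two theorems, and Section \ref{sec:conc} closes with some remarks.

\emph{Notation}: We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and $\|\cdot\|_p$ for the norm of $L^p(\R^k)$. The Hausdorff distance is $d_H$, and $\rho_p(K,K')$ is the $L^p$ norm of $h_K-h_{K'}$ on the unit sphere. For an operator $\Gamma$ and a subspace $V$, we let $\Gamma|_V:V\to V$ be $\Gamma$ followed by orthogonal projection onto $V$. A term $o_P(1)$ tends to zero in probability.

\section{Problem Setup and Other Preliminaries}\label{sec:prelim}

We work throughout under the standing assumptions of \cite{SC}.
\begin{itemize}
\item[(A1)] The target $\KS$ is a nonempty compact convex subset of $\R^d$.
\item[(A2)] The model set $C$ is a nonempty compact convex subset of $\R^q$.
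\item[(A3)] The data $z_i=(u_i,y_i)$ are independent copies of $z=(u,y)$, where $y=h_{\KS}(u)+\varepsilon$. The direction $u$ is uniform on the unit sphere. The noise $\varepsilon$ is independent of $u$, with mean $0$ and variance $\sigma^2<\infty$.
\item[(A4)] Every linear map $g:\R^q\to\R^q$ with $g(C)=C$ is orthogonal. We denote the group of these maps by $G$.
\end{itemize}
For a function $f$ of $z$, put $Pf=\E f(z)$ and $P_nf=\frac1n\sum_i f(z_i)$. Let $h_A(u)=h_C(A^Tu)$, which is the support function of $A(C)$, and set
\[
\Phi(A)=P(h_A-y)^2,\qquad \Phi_n(A)=P_n(h_A-y)^2,\qquad M=\mathrm{argmin}\,\Phi .
\]
Estimators are understood to be chosen measurably, and arbitrarily if no minimizer exists. The suprema over parameters below are measurable because the functions involved are continuous in the parameter.

\subsection{Geometric Aspects}
Let $\kappa=\max_{x\in C}|x|$. Since $h_A(u)=\max_{x\in C}\langle Ax,u\rangle$, for every unit vector $u$ we have
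\begin{equation}\label{eq:lip}
|h_A(u)-h_B(u)|\le\kappa|A-B| .
\end{equation}
Expanding the square and using (A3) gives
\begin{equation}\label{eq:pop}
\Phi(A)=\sigma^2+P(h_A-h_{\KS})^2 .
\end{equation}

\begin{lemma}\label{lem:geom}
If $A\ne0$, then $Ph_A^2>0$. If $\KS$ is a linear image of $C$, then $M=\{A: A(C)=\KS\}$.
\end{lemma}

\begin{proof}
Support functions are continuous and determine their sets, so $P(h_K-h_{K'})^2=0$ only if $K=K'$. With \eqref{eq:pop} this proves the second claim. It also shows that $Ph_A^2=0$ implies $A(C)=\{0\}$. This forces $A=0$, because $C$ spans $\R^q$: otherwise the map that fixes the span of $C$ and doubles its orthogonal complement would violate (A4).
\end{proof}

\subsection{Algebraic Aspects}
The group $G$ is closed in the orthogonal group, so each orbit $AG$ is a compact smooth submanifold of $\R^{d\times q}$. Right multiplication by $g\in G$ is an isometry that leaves $A(C)$, $\Phi$ and $\Phi_n$ unchanged. In particular,
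\begin{equation}\label{eq:orb}
d_H(AG,BG)\le|A-B| .
\end{equation}

\begin{lemma}\label{lem:orbit}
Suppose that no point of $BG$ is closer to $A$ than $B$ is. Then $|B-A|=\dist(B,AG)$, and $B-A$ is orthogonal to the tangent space of $AG$ at $A$.
\end{lemma}

\begin{proof}
For $g\in G$ we have $|B-Ag|=|Bg^{-1}-A|\ge|B-A|$. Thus $A$ minimizes $X\mapsto|B-X|^2$ on $AG$, and the orthogonality is the first-order condition for this minimum.
\end{proof}

\subsection{Analytical Aspects}
Fix an integer $k\ge1$. The first lemma bounds a function by integrals, and the second estimates such integrals for sums with random signs.

\begin{lemma}\label{lem:morrey}
For every locally Lipschitz $Y:\R^k\to\R$ and every $\theta>0$,
\[
\|Y\|_\infty\le\theta^{-1/2}\|Y\|_{2k}+2\theta^{1/2}\sum_{j=1}^k\|\partial_jY\|_{2k}.
\]
\end{lemma}

\begin{proof}
Fix $s\in\R^k$. By the theorems of Rademacher and Fubini, for almost every $v\in[0,1]^k$ the function $Y$ is differentiable at $s+\tau v$ for almost every $\tau>0$. For such $v$,
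\[
|Y(s)|\le|Y(s+\theta v)|+\sum_{j=1}^k\int_0^\theta|\partial_jY(s+\tau v)|\,d\tau .
\]
Integrate over $v$. H\"older's inequality and a change of variables give $\int_{[0,1]^k}|g(s+\tau v)|\,dv\le\tau^{-1/2}\|g\|_{2k}$ for any measurable $g$, and $\int_0^\theta\tau^{-1/2}d\tau=2\theta^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:khin}
Let $\zeta_1,\dots,\zeta_n$ be independent uniform signs. Let $g_1,\dots,g_n,w$ be measurable functions on $\R^k$ with $|g_i|\le x_iw$ almost everywhere, for constants $x_i\ge0$. Then
\[
\E\Bigl\|\sum_i\zeta_ig_i\Bigr\|_{2k}\le\sqrt{2k}\,\|w\|_{2k}\Bigl(\sum_ix_i^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
When $\E(\sum_i\zeta_ig_i(s))^{2k}$ is expanded, only the terms with all exponents even survive. These do not decrease if the signs are replaced by independent standard Gaussians. Hence the moment is at most $(2k-1)!!\,(\sum_ig_i(s)^2)^k\le(2k\sum_ix_i^2)^k\,w(s)^{2k}$ for almost every $s$. Integrate over $s$ and apply Jensen's inequality.
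\end{proof}

\section{Main Results}\label{sec:main}

We first show that $\hat A_n$ approaches $M$. We then describe its fluctuations when $M$ is a single nondegenerate orbit.

\subsection{Strong Consistency}

\begin{theorem}\label{thm:cons}
Assume (A1)--(A4). The set $M$ is nonempty and compact. Almost surely, $\Phi_n$ attains its minimum for all large $n$, and every sequence of minimizers satisfies
\[
\dist(\hat A_n,M)\to0\qquad\text{and}\qquad\inf_{A\in M}d_H(\hat A_nG,AG)\to0 .
\]
If all $A\in M$ give the same set $\hat K=A(C)$, then $\rho_p(\hat K_n,\hat K)\to0$ almost surely for $1\le p\le\infty$. This holds with $\hat K=\KS$ whenever $\KS$ is a linear image of $C$.
\end{theorem}

\begin{proof}
Put $N_n(A)=(P_nh_A^2)^{1/2}$ and $N(A)=(Ph_A^2)^{1/2}$. By \eqref{eq:lip} and the triangle inequality in $L^2$, the functions $N_n$, $N$, $\Phi_n^{1/2}$ and $\Phi^{1/2}$ are all $\kappa$-Lipschitz. The strong law, applied on a countable dense set of matrices, therefore shows that almost surely $N_n\to N$ and $\Phi_n\to\Phi$ uniformly on compact sets. Fix such an outcome.

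By Lemma \ref{lem:geom} there is $c>0$ such that $N>c$ on $\{|A|=1\}$, and the same then holds for $N_n$ when $n$ is large. Positive homogeneity gives
\[
\Phi_n(A)^{1/2}\ge N_n(A)-\Phi_n(0)^{1/2}\ge c|A|-\Phi_n(0)^{1/2},
\]
and likewise for $\Phi$. So $M$ is nonempty and compact, and for large $n$ minimizers $\hat A_n$ exist and satisfy $|\hat A_n|\le2\Phi_n(0)^{1/2}/c$. In particular they form a bounded sequence. If $\hat A_n\to B$ along a subsequence, then along it
\[
\Phi(B)=\lim\Phi_n(\hat A_n)\le\lim\Phi_n(A)=\Phi(A)\qquad\text{for every }A,
\]
so $B\in M$. Hence $\dist(\hat A_n,M)\to0$. The remaining three claims follow from \eqref{eq:orb}, \eqref{eq:lip} and Lemma \ref{lem:geom}, respectively.
\end{proof}

\subsection{Asymptotic Normality}

The hypotheses below are those of \cite[Theorem 3.4]{SC} with the VC condition deleted.

\begin{theorem}\label{thm:clt}
Assume (A1)--(A4). Let $\hat A\in\R^{d\times q}$, let $T$ be the tangent space of $\hat AG$ at $\hat A$, and suppose that
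\begin{enumerate}
\item[(i)] $M=\hat AG$;
\item[(ii)] $h_C$ is differentiable at $\hat A^Tu$ for almost every $u$;
\item[(iii)] $\Phi$ is twice differentiable at $\hat A$, with Hessian $\Gamma$, and $H=\Gamma|_{T^\perp}$ is positive definite.
\end{enumerate}
Let $\hat A_n$ minimize $\Phi_n$, and let $\tilde A_n$ be a point of $\hat A_nG$ nearest to $\hat A$. Let $\nabla$ be the gradient of $A\mapsto(h_A(u)-y)^2$ at $\hat A$, and put $\Sigma=P(\nabla\otimes\nabla)|_{T^\perp}$. Then $\tilde A_n-\hat A\in T^\perp$ and
\[
\sqrt n\,(\tilde A_n-\hat A)\overset{D}{\longrightarrow}\mathcal N\bigl(0,\,H^{-1}\Sigma H^{-1}\bigr).
\]
\end{theorem}

All the uniformity that we need comes from the next inequality, which holds for an i.i.d.\ sample from any distribution $P$. Its right-hand side is small as soon as $a$ is small, even if the Lipschitz constant $b$ is not.

\begin{proposition}\label{prop:max}
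Let $B\subset\R^k$ be a closed ball centered at the origin. Let $r_t$ $(t\in B)$ and $0\le a\le b$ be measurable functions of $z$ such that $Pb^2<\infty$ and
\[
|r_t|\le a|t|,\qquad |r_t-r_{t'}|\le b|t-t'|\qquad\text{for all }t,t'\in B .
\]
Then, for every $n$ and with a constant $c_k$ that depends only on $k$,
\begin{equation}\label{eq:max}
\E\sup_{t\in B}\frac{|(P_n-P)r_t|}{n^{-1}+|t|^2}\le c_k\bigl(Pa^2\cdot Pb^2\bigr)^{1/4}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:max}]
Extend $t\mapsto r_t$ to $\R^k$ by composing it with the nearest-point projection onto $B$. This projection is $1$-Lipschitz and fixes $0$, so both bounds on $r_t$ persist. With independent uniform signs $\zeta_i$, independent of the data, set
\[
g_i(s)=\frac{r_{s/\sqrt n}(z_i)}{1+|s|^2},\qquad Y=\sum_{i=1}^n\zeta_ig_i .
\]
Let $g_i'$ be defined in the same way from an independent second sample. The left-hand side of \eqref{eq:max} is at most
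\[
\E\Bigl\|\sum_i(g_i-\E g_i)\Bigr\|_\infty
\le\E\Bigl\|\sum_i(g_i-g_i')\Bigr\|_\infty
=\E\Bigl\|\sum_i\zeta_i(g_i-g_i')\Bigr\|_\infty
\le2\,\E\|Y\|_\infty ,
\]
by Jensen's inequality and because the differences $g_i-g_i'$ are independent and symmetric.

The function $w(s)=(1+|s|^2)^{-1/2}$ lies in $L^{2k}(\R^k)$, and it satisfies $w\le1$ and $|s|w\le1$. By the hypotheses and the product rule, for almost every $s$,
\[
|g_i|\le\frac{a(z_i)}{\sqrt n}\,w,\qquad
|\partial_jg_i|\le\frac{b(z_i)\,w^2+2a(z_i)\,|s|^2w^4}{\sqrt n}\le\frac{3b(z_i)}{\sqrt n}\,w .
\]
Hold the data fixed. Apply Lemma \ref{lem:morrey} to $Y$, and then Lemma \ref{lem:khin} to $Y$ and to each $\partial_jY$. For every $\theta>0$ this gives
\[
\E_\zeta\|Y\|_\infty\le\sqrt{2k}\,\|w\|_{2k}\Bigl(\theta^{-1/2}(P_na^2)^{1/2}+6k\,\theta^{1/2}(P_nb^2)^{1/2}\Bigr).
\]
Averaging over the data replaces $P_n$ by $P$ in this bound, by Jensen's inequality. Taking the infimum over $\theta$ yields \eqref{eq:max}.
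\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
First, we remove the symmetry. Identify $T^\perp$ isometrically with $\R^k$, and put
\[
t_n=\tilde A_n-\hat A,\qquad f_t=(h_{\hat A+t}-y)^2-(h_{\hat A}-y)^2\quad(t\in T^\perp).
\]
The matrix $\tilde A_n$ also minimizes $\Phi_n$. By Lemma \ref{lem:orbit}, (i) and Theorem \ref{thm:cons}, we have $t_n\in T^\perp$ and $|t_n|=\dist(\tilde A_n,M)\to0$ almost surely. Moreover, $t_n$ minimizes $P_nf_t$ over $t\in T^\perp$.

Second, we linearize the loss. By \eqref{eq:lip}, the map $t\mapsto f_t$ is Lipschitz on the unit ball with constant $L=2\kappa(\kappa|\hat A|+\kappa+|y|)$, and $PL^2<\infty$. By (ii), outside a null set of $z$ that we discard, this map is differentiable at $0$. Its gradient $\Delta$ is the projection of $\nabla$ onto $T^\perp$, and $|\Delta|\le L$. The remainder $r_t=f_t-\langle\Delta,t\rangle$ is therefore $2L$-Lipschitz on the unit ball, and for $0<\delta\le1$ the functions
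\[
a_\delta=\sup_{0<|t|\le\delta}\frac{|r_t|}{|t|}\le2L
\]
tend to $0$ pointwise as $\delta\to0$. Dominated convergence gives $Pa_\delta^2\to0$. In particular $0\le Pf_t=\langle P\Delta,t\rangle+o(|t|)$, so $P\Delta=0$. By (iii) and Taylor's theorem,
\begin{equation}\label{eq:taylor}
Pr_t=\Phi(\hat A+t)-\Phi(\hat A)=\tfrac12\langle t,Ht\rangle+o(|t|^2).
\end{equation}
Thus $P_nf_t=Q_n(t)+e_n(t)$, where
\[
Q_n(t)=\langle P_n\Delta,t\rangle+\tfrac12\langle t,Ht\rangle,\qquad e_n(t)=(P_n-P)r_t+o(|t|^2),
\]
and the term $o(|t|^2)$ is the deterministic one in \eqref{eq:taylor}. The quadratic $Q_n$ is minimized at $m_n=-H^{-1}P_n\Delta$. By the central limit theorem, $\sqrt n\,m_n$ converges in distribution to $\mathcal N(0,H^{-1}\Sigma H^{-1})$. It remains to show that $\sqrt n\,(t_n-m_n)=o_P(1)$.

Third, we compare the two minimizers. Both tend to $0$ in probability, so there are constants $\delta_n\in(0,1]$ with $\delta_n\to0$ such that $|t_n|,|m_n|\le\delta_n$ with probability tending to one. Proposition \ref{prop:max}, with $a=a_{\delta_n}$ and $b=2L$, gives
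\[
\eta_n:=\sup_{|t|\le\delta_n}\frac{|e_n(t)|}{n^{-1}+|t|^2}=o_P(1).
\]
Let $\lambda>0$ be the smallest eigenvalue of $H$. Since $P_nf_{t_n}\le P_nf_{m_n}$ and $|t_n|^2\le2|m_n|^2+2|t_n-m_n|^2$, with probability tending to one we have
\begin{align*}
\tfrac\lambda2|t_n-m_n|^2\le Q_n(t_n)-Q_n(m_n)&\le e_n(m_n)-e_n(t_n)\\
&\le\eta_n\bigl(2n^{-1}+3|m_n|^2+2|t_n-m_n|^2\bigr).
\end{align*}
With probability tending to one we also have $\eta_n\le\lambda/8$, and then
\[
n|t_n-m_n|^2\le\frac{4\eta_n}{\lambda}\bigl(2+3n|m_n|^2\bigr).
\]
The right-hand side is $o_P(1)$, because $\sqrt n\,m_n$ converges in distribution.
\end{proof}

For a correctly specified model the covariance takes a simpler form, as in \cite[Corollary 3.6]{SC}.

\begin{corollary}\label{cor:well}
Assume (A1)--(A4), (i) and (ii), and suppose that $\KS=\hat A(C)$. Let $J$ be the gradient of $A\mapsto h_A(u)$ at $\hat A$. If $H=2P(J\otimes J)|_{T^\perp}$ is positive definite, then $\sqrt n\,(\tilde A_n-\hat A)\overset{D}{\longrightarrow}\mathcal N(0,2\sigma^2H^{-1})$.
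\end{corollary}

\begin{proof}
Twice differentiability entered the last proof only through \eqref{eq:taylor}. Here that expansion follows from \eqref{eq:pop}, \eqref{eq:lip} and dominated convergence:
\[
\Phi(\hat A+t)-\Phi(\hat A)=P(h_{\hat A+t}-h_{\hat A})^2=P\langle J,t\rangle^2+o(|t|^2).
\]
Since $\nabla=-2\varepsilon J$, we have $\Sigma=2\sigma^2H$.
\end{proof}

\begin{example}
Let $\KS$ be a polytope with $q$ vertices, let these be the columns of $\hat A$, and let $C$ be the standard simplex in $\R^q$. The group $G$ permutes the columns, so (i) holds and $T=\{0\}$. Almost every $u$ lies in the interior of the normal cone $U_j$ of exactly one vertex, and there $J=ue_j^T$, where $e_j$ is the $j$th coordinate vector. Hence (ii) holds, and $H$ is block diagonal with positive definite blocks $2\,\E[uu^T\mathbf 1_{U_j}(u)]$. After scaling by $\sqrt n$, the errors in the vertices converge to independent centered Gaussian vectors with covariances $\sigma^2(\E[uu^T\mathbf 1_{U_j}(u)])^{-1}$.
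\end{example}

\section{Conclusions and Future Directions}\label{sec:conc}

Once consistency is known, the limit law of the estimator \eqref{eq:est} follows from the single inequality \eqref{eq:max} and a comparison with a quadratic. We end with two remarks on the scope of the argument.

\textbf{Other losses.} The second and third steps in the proof of Theorem \ref{thm:clt} use only a square-integrable local Lipschitz constant, almost sure differentiability at one point, and the expansion \eqref{eq:taylor} with $H$ positive definite. They therefore apply to consistent minimizers of any loss with these three properties.

\textbf{Degenerate models.} When $C$ is larger than is needed to represent $\KS$, the set $M$ may contain many orbits, and a Gaussian limit can fail; an example is given in \cite{SC}. Proposition \ref{prop:max} makes no curvature assumption, and it would be interesting to see whether a different weight in \eqref{eq:max} can describe the fluctuations in such cases.

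\end{document}
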